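# Spin Glass in a Staggered Field: the Price of a Pure State

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Ising Sherrington–Kirkpatrick model is solved at every temperature in external fields built from the eigenvectors of its own coupling matrix. Such a field selects a pure state exactly when an explicit de Almeida–Thouless condition holds. The weakest one that does so has strength $h_c$, with $h_c^2\sim\frac23(1-T)^9$ near the transition. For $0<T<1$ the response along the top eigenvector is of order $h^{1/9}$. At no temperature, zero included, does the system condense on $o(N)$ eigenvectors.

## 1. Prologue

A ferromagnet is put into a pure state by an arbitrarily weak uniform field. Which field does the same for the spin glass of Sherrington and Kirkpatrick (SK) [1] is an old question. In their 1994 review, de Almeida and Coutinho [2] list this *ordering field* among the unsolved aspects of the model.

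The classical candidate is the *staggered field*, which points along the top eigenvector of the coupling matrix. In the spherical model of Kosterlitz, Thouless and Jones [3] the spins do condense on this vector. For Ising spins, Sompolinsky [4] argued that there is no macroscopic condensation. The staggered magnetizations were studied further by Dasgupta and Sompolinsky [5] and by Mézard and Parisi [6]. These arguments are not rigorous.

The rigorous theory has since gone far. Guerra [7] and Talagrand [8] proved Parisi's formula. The de Almeida–Thouless (AT) line [9] was shown to be exact by Chen [10] for a Gaussian random field and by Lopatto [11] for a uniform one. Lopatto [12] established full replica symmetry breaking, and Pei [13] found the singular response to a weak uniform field. Couplings with Haar eigenvectors are treated by Fan, Misiakiewicz, Wang and Wen [14] and, at all temperatures, in the preprint [15]. These results concern fields that are independent of the couplings, and the staggered field is not. I know of no earlier formula for its free energy in the glass phase, and no earlier proof of the absence of condensation.

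The present work treats every field that is built from the couplings in a rotation invariant way. Section 2 states the results and the known facts that are used. Section 3 obtains the free energy, Section 4 decides when the state is pure, and Section 5 deals with weak fields.

## 2. Mean field theory: a field that knows the couplings

Let $J$ be a symmetric $N\times N$ matrix with independent centered Gaussian entries, of variance $1/N$ above the diagonal and $2/N$ on it. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_N$, with unit eigenvectors $v_k$. For $\sigma\in\{\pm1\}^N$ and $\beta=1/T$ put

$$\mathcal H(\sigma)=\tfrac12\,\sigma\cdot J\sigma+b\cdot\sigma,\qquad F_N(b)=\frac1{\beta N}\log\sum_\sigma e^{\beta\mathcal H(\sigma)} .\tag{1}$$

At $\beta=\infty$ this means $F_N=\max\mathcal H/N$. The critical temperature is $T=1$. We write $(x,y)=x\cdot y/N$, $\langle\cdot\rangle$ for the Gibbs average, and $Z$ for a standard Gaussian variable. "W.h.p." means with probability tending to one.

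An observable $X(\sigma)$ *concentrates* at $x$ if, for each $\eta>0$, restricting (1) to $|X-x|\ge\eta$ lowers $F_N$ by a positive constant w.h.p. At $T=0$ this is a statement about all near ground states.

A random vector $b$ with $|b|\le C\sqrt N$ is an *invariant field* if $(OJO^{\mathsf T},Ob)$ has the law of $(J,b)$ for every orthogonal matrix $O$. Except where stated, we assume that

$$\frac1N\sum_k(b\cdot v_k)^2\,\delta_{\lambda_k}\longrightarrow\nu \tag{2}$$

weakly in probability, where $\nu\ne0$ is a deterministic measure on $[-2,2]$. The *strength* of the field is $\nu([-2,2])^{1/2}$. The staggered field $b=h\sqrt N v_1$, with a fair random sign for $v_1$, has $\nu=h^2\delta_2$. Other eigenvectors, bands of eigenvectors and random vectors filtered by a function of $J$ are also covered.

Our reference system is the model in an independent Gaussian field of variance $r$ per site. Its free energy converges to a limit $P(r)$. For $\beta<\infty$ this is Parisi's expression [7,8]

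$$P(r)=\min_\mu\Big\{\mathbb E\,\Phi_\mu(0,\sqrt rZ)-\tfrac12\int_0^1t\gamma(t)\,dt\Big\},\tag{3}$$

where $\mu$ is a probability measure on $[0,1]$, $\gamma(t)=\beta\mu([0,t])$, and

$$\partial_t\Phi+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad\Phi(1,x)=\beta^{-1}\log(2\cosh\beta x).$$

The function $P$ at $\beta=\infty$ is the uniform limit of these. Put $u=\Phi_x$, let $dX_t=\gamma u(t,X_t)\,dt+dB_t$ with $X_0=\sqrt rZ$, and set $f(t)=\mathbb E\,u(t,X_t)^2-t$. Itô's formula gives $f'=\mathbb E\,u_x^2-1$. The following facts are known for $\beta<\infty$.

**(P1)** The minimizer $\mu_r$ is unique. The function $u$ is odd in $x$, with $|u|\le1$ and $u_x>0$. Its $x$-derivatives are jointly continuous and bounded uniformly in $\mu$. The function $\Phi_\mu$ and its $x$-derivatives converge uniformly when $\mu$ converges weakly [16].

**(P2)** The measure $\mu_r$ is carried by the minimizers of $t\mapsto\int_t^1f$ [10,17]. For $r>0$ we have $f(0)>0>f(1)$, so $f=0$ and $f'\le0$ on its support.

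**(P3)** One has $2P'(r)=\beta(1-\int t\,d\mu_r)$ and $\partial_\beta(\beta P)=\frac\beta2(1-\int t^2d\mu_r)+2rP'(r)$ [18].

**(P4)** For $r>0$ let $q$ be the unique solution of $q=\mathbb E\tanh^2(\beta\sqrt{q+r}\,Z)$. Then $\mu_r$ is a point mass, namely $\delta_q$, if and only if [10]

$$\beta^2\,\mathbb E\cosh^{-4}(\beta\sqrt{q+r}\,Z)\le1.\tag{4}$$

We shall see that $P$ is continuously differentiable for $r>0$, also at $T=0$, and that $0<2P'<1$. Define

$$\chi(r)=2P'(r),\qquad z(r)=\chi+\frac1\chi,\qquad\rho(r)=\frac{r\chi^2}{1-\chi^2}.\tag{5}$$

**Theorem 1.** *Let $0<\beta\le\infty$. For every invariant field, $F_N(b)$ converges in probability to*

$$F=\inf_{0<\chi<1}\ \sup_{s\ge0}\Big\{P(s)-\frac{s\chi}2+\frac12\int\frac{\chi\,\nu(d\lambda)}{1-\lambda\chi+\chi^2}\Big\}.\tag{6}$$

*This value is attained at $s=r$ and $\chi=\chi(r)$, where $r>0$ is the unique solution of*

$$\rho(r)=\int\frac{\nu(d\lambda)}{(z(r)-\lambda)^2}.\tag{7}$$

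*For bounded continuous $\varphi$, the observable $(\sigma,\varphi(J)b)$ concentrates at $\int\varphi(\lambda)(z(r)-\lambda)^{-1}\nu(d\lambda)$.*

For the staggered field, $\sigma\cdot v_1/\sqrt N$ therefore concentrates at a value $m(h)$. The equation of state, in parametric form, is

$$m=\sqrt{\rho(r)},\qquad h=m\,\frac{(1-\chi(r))^2}{\chi(r)}.\tag{8}$$

Let $\Gamma$ be the Gibbs covariance matrix of the spins divided by $N$. We call the state *pure* if $\mathbb E\|\Gamma\|\to0$ in operator norm. This means that no magnetization, in any direction, has macroscopic thermal fluctuations.

**Theorem 2.** *Let $\beta<\infty$ and let $r$ solve (7). If (4) holds, the state is pure and the overlap $(\sigma^1,\sigma^2)$ of two replicas converges in probability to $q$. If (4) fails, then $\liminf\mathbb E\|\Gamma\|>0$.*

*For $0<T<1$ there is $h_c>0$ such that the staggered field gives a pure state exactly when $h\ge h_c$. No invariant field of strength less than $h_c$ gives one.*

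**Theorem 3.** *As $h\downarrow0$, the staggered magnetization $m=m(h)$ satisfies*

$$h\sim\begin{cases}\beta^{-1}(1-\beta)^2\,m,&T>1,\\ m^5,&T=1,\\ (3\alpha/4)^4\,m^9,&0<T<1,\end{cases}$$

*where $\alpha=-\partial_x^4\Phi_{\mu_0}(0,0)>0$. Moreover $h_c^2\sim\frac23(1-T)^9$ as $T\uparrow1$.*

The case $0<T<1$ uses one more input, Lopatto's theorem [12] that the support of $\mu_0$ is then an interval $[0,q_\beta]$ with $q_\beta>0$.

**Theorem 4.** *Let $b=0$ and $0<\beta\le\infty$. Let $\Pi$ project on the span of $\{v_k:k\in I_N\}$, where $I_N$ is any deterministic set of $o(N)$ indices. Then $|\Pi\sigma|^2/N$ concentrates at $0$.*

## 3. Free energy: one function for all fields

The idea is that the Ising constraint enters only through a function of one variable, which does not depend on the field. That function can then be read off from the random field model.

Introduce the spherical ground state energy

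$$E_b(\rho)=\max_{(x,x)=\rho}\big\{\tfrac12(x,Jx)+(b,x)\big\},\qquad0\le\rho\le1.$$

It is Lipschitz in $\sqrt\rho$. Completing the square shows that, for $z>\lambda_1$,

$$E_b(\rho)\le\tfrac12z\rho+\tfrac12(b,(z-J)^{-1}b),\tag{9}$$

with equality when $\rho=(b,(z-J)^{-2}b)$.

**Lemma 1.** *Fix $C$ and $\varepsilon>0$. There are continuous functions $\psi_N$ on $[0,1]$, depending on the disorder only through the eigenvalues of $J$, with the following property. For every invariant field with $|b|\le C\sqrt N$, w.h.p.*

$$\Big|F_N(b)-\max_\rho\{\psi_N(\rho)+E_b(\rho)\}\Big|\le\varepsilon .$$

*Assumption (2) is not needed here.*

*Proof.* By invariance we may replace $(J,b)$ by $(OJO^{\mathsf T},Ob)$, with $O$ independent and Haar distributed on $SO(N)$. Condition on $(J,b)$, with $\|J\|\le3$.

Round the eigenvalues down to multiples of a small $\delta$. This changes $F_N$ and $E_b$ by at most $\delta$, and leaves $K\le2+6/\delta$ distinct eigenvalues $x_j$. In each eigenspace choose a unit vector $n_j$ so that $b=\sqrt N\sum_jc_jn_j$. The rounded matrix is $\sum_jx_jn_jn_j^{\mathsf T}+J'$, with $J'n_j=0$. The Hamiltonian becomes

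$$NQ(a(\sigma))+\tfrac12\sigma\cdot OJ'O^{\mathsf T}\sigma,$$

where

$$a_j(\sigma)=\frac{On_j\cdot\sigma}{\sqrt N},\qquad Q(a)=\sum_j\big(\tfrac12x_ja_j^2+c_ja_j\big).$$

On the unit ball of $\mathbb R^K$, the function $Q$ is Lipschitz with constant $L=C+4$. For $a$ in this ball put

$$S(a,O)=\frac1{\beta N}\log\sum_\sigma\exp\beta\Big\{\tfrac12\sigma\cdot OJ'O^{\mathsf T}\sigma-NL\,|a(\sigma)-a|\Big\}.$$

We have $Q(a(\sigma))=\max_a\{Q(a)-L|a(\sigma)-a|\}$. Restrict this maximum to a $\delta$-net, whose size does not depend on $N$, and exchange it with the sum over $\sigma$. This gives $F_N=\max_{\rm net}\{Q+S\}+O(\delta)+o(1)$.

The function $S$ is $L$-Lipschitz in $a$, and $(L+4)$-Lipschitz in $O$ for the Hilbert–Schmidt norm. By concentration on $SO(N)$ [19], such a function deviates from its mean by $t$ with probability at most $2e^{-cNt^2}$. Hence, w.h.p.,

$$F_N(b)=\max_{|a|\le1}\{Q(a)+\mathbb E_OS(a,O)\}+O(\delta).\tag{10}$$

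Every orthogonal map of the span of the $n_j$ extends to an element of $SO(N)$ that commutes with $J'$. Indeed, take the identity on the complement and, if necessary, reverse one eigenvector of $J'$ there. Haar measure is invariant under right multiplication by this element, so $\mathbb E_OS(a,O)$ depends on $a$ only through $|a|^2$. Call it $\psi_N(|a|^2)$.

Any two systems $(J',n_1,\dots,n_K)$ that come from the same spectrum are related by a rotation. Thus $\psi_N$ depends only on the spectrum.

Finally, $\max_{|a|^2=\rho}Q=E_b(\rho)+O(\delta)$, because within each eigenspace it is best to align $x$ with $\pm n_j$. Taking $\delta$ small finishes the proof. ∎

The next lemma is known in substance [12,13]. Its short proof is included.

**Lemma 2.** *For $\beta<\infty$ and every $\mu$, one has $u_{xx}(0,x)<0$ for $x>0$, and $u_{xxx}(0,0)<0$. The function $P$ is concave, and strictly so if $\beta<\infty$.*

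*Proof.* The odd function $w=-u_{xx}$ solves $w_t+\frac12w_{xx}+\gamma uw_x+3\gamma u_xw=0$, and $w(1,x)>0$ for $x>0$. Start $X$ at $x>0$ and stop it at zero. Since $\gamma u_x\ge0$, the Feynman–Kac formula gives

$$w(0,x)\ge\mathbb E_x[\,w(1,X_1);\ X>0\text{ on }[0,1]\,]>0.$$

On the positive axis the drift lies in $[0,\beta]$. For small $x$, the path $x+B$ stays positive and ends in $[1,2]$ with probability at least $cx$. On this event $X$ stays positive and $X_1\in[1,2+\beta]$. So $w(0,x)\ge c'x$.

It follows that $\partial_r\mathbb E\Phi_\mu(0,\sqrt rZ)=\frac12\mathbb Eu_x(0,\sqrt rZ)$ is strictly decreasing in $r$. Thus (3) is a minimum of strictly concave functions. Concavity passes to $\beta=\infty$. ∎

*Proof of Theorem 1.*

**Calibration.** Let $b_s$ be uniform on the sphere of radius $\sqrt{sN}$ and independent of $J$. It is invariant, and $F_N(b_s)\to P(s)$. Its measure $\nu$ is $s$ times the semicircle law $\tau$. For $z=\chi+1/\chi$ with $0<\chi<1$,

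$$\int\frac{d\tau}{z-\lambda}=\chi,\qquad\int\frac{d\tau}{(z-\lambda)^2}=\frac{\chi^2}{1-\chi^2}.\tag{11}$$

The equality case of (9), with $\chi^2=\rho/(\rho+s)$, gives $E_{b_s}(\rho)\to e_s(\rho):=\sqrt{\rho(\rho+s)}$. All these quantities are Lipschitz in $\sqrt\rho$ and $\sqrt s$, so the convergence is uniform. By Lemma 1, w.h.p.,

$$\sup_{s\le C^2}\Big|\max_\rho\{\psi_N(\rho)+e_s(\rho)\}-P(s)\Big|\le2\varepsilon.\tag{12}$$

The constant $C$ may be taken as large as we wish.

**Upper bound.** Fix $\chi\in(0,1)$ and $z=\chi+1/\chi$, and put $\Lambda(\chi)=\sup_s\{P(s)-s\chi/2\}$. Given $\rho$, choose $s=\rho(\chi^{-2}-1)$. Then $e_s(\rho)=(z\rho+s\chi)/2$, and (12) gives

$$\psi_N(\rho)+\tfrac12z\rho\le\Lambda(\chi)+2\varepsilon\qquad\text{for all }\rho.\tag{13}$$

Combine this with (9) and Lemma 1. For every invariant field, with or without (2), we obtain

$$F_N(b)\le\Lambda(\chi)+\tfrac12(b,(z-J)^{-1}b)+o(1)\quad\text{w.h.p.}\tag{14}$$

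**The maximizers.** Fix $0<r<C^2$. Let $\psi$ be any continuous function satisfying (12), and let $\rho_\varepsilon$ maximize $\psi+e_r$. Then $P(s)-P(r)\ge e_s(\rho_\varepsilon)-e_r(\rho_\varepsilon)-4\varepsilon$. Every limit point $\rho$ of such maximizers, as $\varepsilon\to0$, therefore satisfies

$$P(s)-P(r)\ge e_s(\rho)-e_r(\rho),\qquad s\le C^2.\tag{15}$$

A concave function touched from below by a smooth one is differentiable at the point of contact. Hence $P$ is $C^1$ on $(0,\infty)$, and

$$\chi(r)^2=\frac{\rho}{\rho+r}\le\frac1{1+r}.$$

Also $\chi>0$, since $P$ is concave and unbounded above. The limit point is thus $\rho=\rho(r)$, so $\rho_\varepsilon\to\rho(r)$ uniformly in the choice of $\psi$.

For $s>r$ the difference $e_s-e_r$ is strictly increasing in $\rho$. Applying (15) at both $r$ and $s$ shows that $\rho(\cdot)$ is nondecreasing. By concavity, $z(\cdot)$ is nondecreasing too.

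**The limit $\rho(0+)=0$.** Let $\beta<\infty$, $q_0=\min\operatorname{supp}\mu_r$ and $\theta=r+q_0$. Since $\gamma=0$ before $q_0$, the variable $X_{q_0}$ has the law of $\sqrt\theta Z$. Differentiating (3) at its minimizer gives

$$\chi=\mathbb Eu_x(0,\sqrt rZ)=\mathbb Eu_x(q_0,\sqrt\theta Z).$$

Expand $u(q_0,\sqrt\theta Z)$ in orthonormal Hermite polynomials. Only odd orders occur, with coefficients $d_k=\theta^{k/2}\,\mathbb E\partial_x^ku/\sqrt{k!}$. We have $d_1^2=\theta\chi^2$, and $\sum d_k^2=q_0$ by (P2). With $D=\sum_{k\ge3}d_k^2$ this gives

$$\theta(1-\chi^2)=r+D,\qquad\rho(r)=\frac{r\,d_1^2}{r+D}.\tag{16}$$

Thus $\rho\le d_1^2\le1$ and $\rho D\le r$. As $|u|\le1$, we also have $D=\mathbb E(u-d_1Z)^2\ge\mathbb E(d_1|Z|-1)_+^2$. Therefore

$$\rho(r)\;\mathbb E\big(\sqrt{\rho(r)}\,|Z|-1\big)_+^2\le r .$$

This inequality passes to $\beta=\infty$, because the derivatives of the concave functions $P$ converge. It forces $\rho(0+)=0$.

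**The root and the lower bound.** The left side of (7) minus the right side is continuous in $r$. It is strictly increasing, since $\rho$ and $z$ are nondecreasing and together determine $r$. It is negative near $0$, because $\rho(0+)=0$. It is positive for large $r$, because $z\to\infty$. Hence (7) has exactly one root.

At this root put $G=\int(z-\lambda)^{-1}d\nu$. By (7) and the equality case of (9), $E_b(\rho(r))\to(z\rho(r)+G)/2$. On the other hand $e_r(\rho(r))=(z\rho(r)+r\chi)/2$. Evaluate the maximum in Lemma 1 at $\rho_\varepsilon$, use (12), and let $\varepsilon\to0$. The result is

$$F_N(b)\ge P(r)-\tfrac12r\chi+\tfrac12G-o(1)=\Lambda(\chi)+\tfrac12G-o(1),$$

where the equality holds by concavity. Together with (14), this proves (6).

**Observables.** We use the usual exponential Chebyshev argument. Suppose that adding $tNX(\sigma)$ to $\mathcal H$ gives a free energy at most $U(t)+o(1)$, where $U(0)=F$ and $U$ is differentiable at $0$. The free energy restricted to $X\ge U'(0)+\eta$ is then at most $U(t)-t(U'(0)+\eta)+o(1)$, which is below $F$ for small $t>0$. The other side is symmetric, so $X$ concentrates at $U'(0)$.

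For $X=(\sigma,\varphi(J)b)$, the bound (14) supplies $U(t)=\Lambda(\chi)+\frac12\int(1+t\varphi)^2(z-\lambda)^{-1}d\nu$. ∎

We shall also need the energy when $\beta<\infty$. Multiply $\mathcal H$ by $1+t$ and use (14) at inverse temperature $(1+t)\beta$, keeping $\chi$ fixed. The bound is a supremum over $s$ of convex functions of $t$. Since $P(s)\le P(0)+\sqrt s$, we may restrict $s$ to a compact set. At $t=0$ the maximizer is unique, by Lemma 2.

Danskin's theorem and (P3) then show that $\mathcal H/N$ concentrates at $\frac\beta2(1-\int t^2d\mu_r)+\frac12r\chi+\frac12G$. As $(\sigma,b)$ concentrates at $G$, we conclude that

$$(\sigma,J\sigma+b)\ \text{ concentrates at }\ \beta\Big(1-\int t^2d\mu_r\Big)+r\chi.\tag{17}$$

## 4. Pure states: the return of the de Almeida–Thouless line

This section proves Theorem 2. Throughout, $r$ solves (7), and $\chi,z,\rho,G$ take the corresponding values.

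**Purity when (4) holds.** Fix $\eta>0$. Let $F^{(2)}_N(b)$ be the free energy of two replicas restricted to $|(\sigma^1,\sigma^2)-q|\ge\eta$. We first treat the random field, by the method of Talagrand [8,20].

Constrain the overlap to equal $p$. Put $s=\max(|p|,q)$ and $p_0=\operatorname{sgn}(p)\min(|p|,q)$. Let $Y_1,Y_2$ be centered Gaussian variables with variances $r+q$ and covariance $r+p_0$. With an independent standard Gaussian $Z'$, set

$$W_1=\beta(Y_1+\sqrt{s-q}\,Z'),\qquad W_2=\beta(Y_2+\operatorname{sgn}(p)\sqrt{s-q}\,Z').$$

We use the two-replica Guerra–Talagrand bound [20, §15.7], with overlap matrices $\left(\begin{smallmatrix}q&p_0\\p_0&q\end{smallmatrix}\right)\preceq\left(\begin{smallmatrix}s&p\\p&s\end{smallmatrix}\right)\preceq\left(\begin{smallmatrix}1&p\\p&1\end{smallmatrix}\right)$ and Parisi parameters $0,\frac12,1$. It states that, for every real $\ell$, the expected constrained free energy times $\beta$ is at most

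$$\begin{aligned}U(p,\ell)={}&2\log2+\beta^2(1-s)-\tfrac12\beta^2(1-q^2)-\ell p\\&+2\,\mathbb E\log\mathbb E_{Z'}\big(\cosh W_1\cosh W_2\cosh\ell+\sinh W_1\sinh W_2\sinh\ell\big)^{1/2}.\end{aligned}$$

By (P4), $\beta P(r)=\log2+\frac14\beta^2(1-q)^2+\mathbb E\log\cosh\beta Y_1$. Hence $U(p,0)=2\beta P(r)$ for $p\ge-q$. There are three cases.

- For $p<-q$, the Cauchy–Schwarz inequality in $Z'$ gives $U(p,0)<2\beta P(r)$. It is strict because $r>0$ makes $Y_2\ne-Y_1$ almost surely.

- For $-q\le p<q$, we have $\partial_\ell U(p,0)=\mathbb E[\tanh\beta Y_1\tanh\beta Y_2]-p$. This vanishes at $p=q$. Its derivative in $p$ is $\beta^2\mathbb E[\cosh^{-2}\beta Y_1\cosh^{-2}\beta Y_2]-1$, which is negative by Cauchy–Schwarz and (4). So $\partial_\ell U(p,0)>0$.

- For $p>q$, we have $\partial_\ell U(p,0)=f(p)$, and $f(q)=0$. As in [10], the negative correlation of $\cosh W_1$ and $\cosh^{-4}W_1$ gives
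$$f'(p)+1=\beta^2\,\mathbb E\,\frac{\mathbb E_{Z'}\cosh^{-3}W_1}{\mathbb E_{Z'}\cosh W_1}\le\beta^2\,\mathbb E\cosh^{-4}(\beta\sqrt{r+p}\,Z)<1 .$$
So $\partial_\ell U(p,0)<0$.

Thus $\inf_\ell U(p,\ell)<2\beta P(r)$ for all $p\ne q$. By continuity of $U$ and compactness, the gap is uniform on $|p-q|\ge\eta$. Gaussian concentration, and a sum over the $N+1$ values of $p$, give $c>0$ such that

$$F_N^{(2)}(b_r)\le2P(r)-c\quad\text{w.h.p.}\tag{18}$$

We now transfer this gap to $b$. Repeat the proof of Lemma 1 for the restricted pair, with one penalty for each replica. This gives a function $\psi^{(2)}_N(a,a')$ that depends on the disorder only through the spectrum. It is $L$-Lipschitz in each argument, invariant under simultaneous rotation of $a$ and $a'$, and at most $\psi_N(|a|^2)+\psi_N(|a'|^2)$.

Put $\Psi=\psi_N^{(2)}+\frac z2(|a|^2+|a'|^2)$. By (13), $\Psi\le2\Lambda(\chi)+O(\delta)$. Completing the square in $Q$, the analogue of (10) reads

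$$F_N^{(2)}(b)=G+\max_{a,a'}\Big\{\Psi(a,a')-\tfrac12\sum_j(z-x_j)\big[(a_j-a_j^*)^2+(a'_j-a_j^*)^2\big]\Big\}+O(\delta).\tag{19}$$

Here $a_j^*=c_j/(z-x_j)$, so $|a^*|^2=\rho+O(\delta)$ by (7). The implied constants do not depend on $\delta$.

Suppose that $F_N^{(2)}(b)\ge2F-\delta=2\Lambda(\chi)+G-\delta$. Then both maximizers in (19) lie within $O(\sqrt\delta)$ of $a^*$, and $\Psi\ge2\Lambda(\chi)-O(\delta)$ there. Hence $\Psi(a,a)\ge2\Lambda(\chi)-O(\sqrt\delta)$ for one vector with $|a|^2=\rho$, and by rotation invariance for all such vectors.

Apply (19) to $b_r$, with the same $J$. By (11), $G$ is replaced by $r\chi$, while $|a^*|^2$ is again $\rho+O(\delta)$. We get

$$F_N^{(2)}(b_r)\ge2\Lambda(\chi)+r\chi-O(\sqrt\delta)=2P(r)-O(\sqrt\delta).$$

For small $\delta$ this contradicts (18). Therefore $F_N^{(2)}(b)<2F-\delta$ w.h.p., and the overlap converges to $q$. Its thermal variance is at least $\operatorname{Tr}\Gamma^2\ge\|\Gamma\|^2$, so the state is pure.

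**Impurity when (4) fails.** Assume that $\mathbb E\|\Gamma\|\to0$ along a subsequence. We show that $\mu_r$ must be a point mass, so that (4) holds. The tools are the identities that express rotation invariance. Below, $\approx$ means that the difference tends to zero in probability.

Let $y=J\sigma+b$ be the vector of local fields. If $|x|=O(\sqrt N)$ and $\|B\|=O(1)$, then $(x,\sigma)$ and $(\sigma^1,B\sigma^2)$ have thermal variance $O(\|\Gamma\|)$. They can therefore be replaced by their thermal means. By (17), the same is true of $(\sigma,y)$. Constants may depend polynomially on $\|J\|$, whose moments are bounded.

For an antisymmetric matrix $A$, let $D_A$ be the derivative along $(J,b)\mapsto(e^{tA}Je^{-tA},e^{tA}b)$. Then $D_A\mathcal H=\sigma\cdot Ay$, and invariance gives $\mathbb E\,D_A(\cdot)=0$. Write $D_{ij}$ for the case $A_{kl}=\delta_{ki}\delta_{lj}-\delta_{kj}\delta_{li}$.

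Let $w$ be one of $b$, $\varphi(J)\sigma^1$ or $\varphi(J)\sigma^2$, with $\varphi$ bounded and continuous. Set

$$M=\frac1N\langle\sigma^1w^{\mathsf T}\rangle,\qquad\Xi=\frac1N\sum_{i,j}D_{ij}M_{ij}.$$

For $w=\varphi(J)\sigma^c$, direct differentiation gives

$$\Xi=\Big\langle-(\sigma^1,w)+\frac{\operatorname{Tr}\varphi(J)}N(\sigma^1,\sigma^c)+\beta(T_1+T_2-2T_3)\Big\rangle,\tag{20}$$

where

$$T_e=(\sigma^1,\sigma^e)(w,y^e)-(\sigma^1,y^e)(w,\sigma^e).$$

For $w=b$ the same formula holds, with the trace term replaced by $O(1/N)$.

Integration by parts gives $\mathbb E\,\Xi^2=-N^{-1}\mathbb E\,D_A\Xi$, where $A=M-M^{\mathsf T}$ is held fixed in the derivative. Since $\|A\|=O(1)$, differentiating the integrand of (20) contributes $O(1/N)$. Differentiating the Gibbs weights gives thermal covariances of that integrand with $(\sigma^e,Ay^e)$.

Because $M$ is an average of rank one matrices, $(\sigma,Ay)$ is an average of differences of products of two affine statistics of $\sigma$. Its thermal variance is therefore $O(\|\Gamma\|)$. It follows that $\Xi\approx0$.

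Write $\bar\sigma=\langle\sigma\rangle$ and $\bar y=\langle y\rangle$, and define

$$\bar q=(\bar\sigma,\bar\sigma),\qquad\kappa=(\bar\sigma,\bar y),\qquad M_\varphi=(\bar\sigma,\varphi(J)\bar\sigma),$$
$$K_\varphi=(\varphi(J)\bar\sigma,\bar y),\qquad\Delta_\varphi=\beta\operatorname{Tr}\varphi(J)\Gamma .$$

In particular $\Delta_1=\beta(1-\bar q)$ and $\langle(\sigma,y)\rangle=\kappa+\Delta_\lambda/\beta$, where $\lambda$ denotes the identity function.

Every product in $T_e$ has a factor that can be replaced by its thermal mean. The choices $w=b$, $w=\varphi(J)\sigma^2$ and $w=\varphi(J)\sigma^1$ thus give, in that order,

$$(1+\Delta_\lambda)(b,\bar\sigma)\approx\Delta_1(b,\bar y),\tag{21}$$

$$(1+\Delta_\lambda)M_\varphi-\bar q\,\tau(\varphi)\approx\Delta_1K_\varphi+\bar q\,\Delta_{\lambda\varphi}-\kappa\Delta_\varphi,\tag{22}$$

$$(1+\Delta_\lambda)(M_\varphi+\Delta_\varphi/\beta)-\tau(\varphi)\approx\Delta_1K_\varphi+\Delta_{\lambda\varphi}-\kappa\Delta_\varphi,\tag{23}$$

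with $\tau(\varphi)=\int\varphi\,d\tau$.

By Theorem 1, $(b,\bar\sigma)\approx G>0$ and $(b,\bar y)\approx zG$. So (21) says that $1+\Delta_\lambda\approx z\Delta_1$. Since $|\Delta_\lambda|\le3\Delta_1$ w.h.p., this keeps $\Delta_1$ away from zero. Subtracting (22) from (23) and dividing by $\Delta_1/\beta$, we find

$$\Delta_{(z-\lambda)\varphi}\approx\tau(\varphi).$$

Take $\varphi$ equal, near $[-2,2]$, first to $(z-\lambda)^{-1}$ and then to $(z-\lambda)^{-2}$. By (11),

$$\Delta_1\approx\chi,\qquad\Delta_\lambda\approx\chi^2,\qquad\Delta_{1/(z-\lambda)}\approx k:=\frac{\chi^2}{1-\chi^2}.$$

Now use (22) with $\varphi=(z-\lambda)^{-1}$. Theorem 1 gives $K_\varphi\approx zM_\varphi-\bar q+\rho$, and $\Delta_{\lambda\varphi}\approx zk-\chi=2\chi k$. The terms in $M_\varphi$ cancel, leaving $\kappa k\approx\chi\rho+2\bar q\chi k$. As $\rho=rk$, this means $\kappa\approx r\chi+2\bar q\chi$. Hence

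$$\langle(\sigma,y)\rangle\approx r\chi+2\bar q\chi+\chi^2/\beta\approx r\chi+\beta(1-\bar q^2).$$

Comparison with (17) gives $\bar q^2\approx\int t^2d\mu_r$. On the other hand, $\Delta_1\approx\chi$ and (P3) give $\bar q\approx\int t\,d\mu_r$. So $\mu_r$ has zero variance, as claimed.

**The threshold.** Let $\beta>1$. In (P4) put $\theta=q+r$, so that

$$r=\theta-\mathbb E\tanh^2(\beta\sqrt\theta Z).$$

The right side increases wherever it is positive, because $\theta^{-1}\tanh^2(\beta\sqrt\theta Z)$ decreases in $\theta$. The left side of (4) decreases from $\beta^2$ to $0$ as $\theta$ grows, and equals $1$ at a single point $\theta_c$. There the strict Gaussian Poincaré inequality gives $\mathbb E\tanh^2(\beta\sqrt{\theta_c}Z)<\theta_c$. Hence (4) is equivalent to $r\ge r_c$, for some $r_c>0$.

By (7), the strength of the field is at least $\sqrt{\rho(r)}\,(z(r)-2)$, with equality for the staggered field. This expression is strictly increasing in $r$. Its value at $r_c$ is the required $h_c$. ∎

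## 5. Weak fields: a ninth root and no condensate

In (8), the limit $h\downarrow0$ corresponds to $r\downarrow0$. Since $\rho(0+)=0$, we have $m(0+)=0$ at every temperature, zero included.

*Proof of Theorem 3.* For $T\ge1$, condition (4) always holds. So $\chi=\beta(1-q)$, and $q\to0$ as $r\to0$. For $T>1$ the claim follows at once from (8).

For $T=1$, the expansion $q=\theta-2\theta^2+O(\theta^3)$, with $\theta=q+r$, gives $r\sim2q^2$. Thus $m^2=\rho\sim q=1-\chi$, and $h\sim m^5$.

Let $0<T<1$. We first show that the lowest point $q_0$ of the support is marginal, that is, $f'(q_0)=0$, when $r$ is small. The corresponding statement for a uniform field is due to Pei [13]. Excluding a gap through the shape of $f'$ is the strategy of [12,13].

By (P1), $\mu_r\to\mu_0$ weakly as $r\to0$. Since the support of $\mu_0$ is $[0,q_\beta]$, for each $\eta>0$ the support of $\mu_r$ has at least two points in $[0,\eta]$ once $r$ is small. In particular $q_0\to0$.

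Suppose that $f'(q_0)<0$. Then $q_0$ is an isolated zero of $f$, so there is a next support point $q_1\le\eta$. On $(q_0,q_1)$ the function $\gamma$ is constant, and Itô's formula gives

$$f''=\mathbb E[u_{xx}^2-2\gamma u_x^3],\qquad f'''=\mathbb E[u_{xxx}^2-12\gamma u_xu_{xx}^2+6\gamma^2u_x^4].$$

As $\eta,r\to0$, we have $X_t\to0$ in probability, uniformly for $t\le\eta$. By (P1) and oddness, $u_{xx}(t,X_t)\to0$ and $u_{xxx}(t,X_t)\to-\alpha$. Lemma 2 gives $\alpha>0$.

Thus $f'$ is strictly convex on the gap. It is nonpositive at both ends by (P2), hence negative inside. This contradicts $f(q_0)=f(q_1)=0$, and marginality is proved.

Return to the Hermite expansion of Section 3, with $\theta=r+q_0\to0$. Marginality says that $\sum_kkd_k^2=\theta\,\mathbb Eu_x^2=\theta$, so $r=\sum_k(k-1)d_k^2$. Moreover

$$d_3^2\sim\frac{\alpha^2\theta^3}6,\qquad\sum_{k\ge5}kd_k^2\le\theta^4\,\mathbb E(\partial_x^4u)^2=O(\theta^4).$$

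Hence $r\sim2d_3^2$ and $D\sim d_3^2$. By (16),

$$1-\chi\sim\frac{\alpha^2\theta^2}4,\qquad m^2=\rho\sim\frac{2\theta}3.\tag{24}$$

Substituting in (8), we find $h\sim m\,\alpha^4\theta^4/16\sim(3\alpha/4)^4m^9$.

It remains to treat the critical line. At $r=r_c$ we have $u(q,x)=\tanh\beta x$, and equality in (4) is exactly marginality. As $T\uparrow1$, that equality reads $T^2=1-2\theta_c+o(\theta_c)$, so $\theta_c\sim1-T$. The computation leading to (24) applies with $\alpha$ replaced by $-\tanh'''(0)=2$. It gives $h_c^2\sim\frac23\theta_c\cdot\theta_c^8$. ∎

*Proof of Theorem 4.* Let $F(h)$ be the limiting free energy in the staggered field. It is convex, with $F(0+)=P(0)$. By (6) and (8), $F'(h)=m(h)$. Hence $F(h)\le P(0)+hm(h)$.

Give the eigenvectors independent fair signs. Their matrix is then Haar distributed and independent of the spectrum. Take a $\frac12$-net of the unit sphere of $\mathbb R^{I_N}$ with at most $5^{|I_N|}=e^{o(N)}$ points. For $w$ in the net put $b^w=h\sqrt N\sum_{k\in I_N}w_kv_k$.

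Condition on the spectrum, with $\|J\|\le3$. Each $F_N(b^w)$ is a Lipschitz function of the eigenvector matrix, with a bounded constant. It is unchanged by reversing an eigenvector outside $I_N$, so concentration on $SO(N)$ applies. By a union bound, all the $F_N(b^w)$ are w.h.p. within $o(1)$ of their conditional means.

Let $w^*$ maximize the conditional mean. It depends only on the spectrum, so $b^{w^*}$ is an invariant field. For this field $(b,(z-J)^{-1}b)\le h^2/(z-\lambda_1)$. The bound (14) therefore gives

$$\max_wF_N(b^w)\le F(h)+o(1)\quad\text{w.h.p.}$$

If $|\Pi\sigma|\ge2\eta\sqrt N$, then $b^w\cdot\sigma\ge h\eta N$ for some $w$ in the net. The zero field free energy restricted to such configurations is thus at most

$$F(h)-h\eta+o(1)\le P(0)-h\,(\eta-m(h))+o(1).$$

Choosing $h>0$ with $m(h)<\eta$ completes the proof. ∎

The staggered field thus has an infinite susceptibility throughout $0<T<1$, but it induces no spontaneous order. No weak invariant field projects out a pure state, so an ordering field must use the directions of the Ising axes as well as the spectral data of $J$. Fields whose strength vanishes with $N$, the exponent at exactly $T=0$, and the rate at which the projection on $v_1$ decays with $N$ are not settled here.
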